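\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\displaystyle}
\newcommand{\rd}{\,{\rm d}}

\begin{document}

\title[Successful invasion by a weak competitor]{A competition model with nonlocal diffusion and free boundaries:\\ A short proof of successful invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Lotka--Volterra competition model with nonlocal diffusion in which an invader occupies an interval $[g(t),h(t)]$ bounded by two free boundaries. Du, Ni and Shi proved that an invader which is weaker but faster than the native species can advance to infinity through both fronts and, under an extra condition on the competition coefficients, through one front only. We give a short proof of both results. The advancing front is pushed by the semi-wave multiplied by a linear cut-off. The other front is stopped by the barrier $e^{-\lambda^2t}\cosh\lambda x$, which makes the flux through it integrable in time. The proof does not need the extra condition, so one-sided invasion by a faster competitor occurs throughout the weak-strong case.
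\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the competition system
\begin{equation}\label{sys}
\begin{cases}
u_t=D_1u+u(1-u-kv), & t>0,\ g(t)<x<h(t),\\[1mm]
v_t=D_2v+\gamma v(1-v-bu), & t>0,\ x\in\R,\\[1mm]
u(t,x)=0, & t>0,\ x\notin(g(t),h(t)),\\[1mm]
\dd h'(t)=\mu\int_{g(t)}^{h(t)}\!\!\int_{h(t)}^{\infty}J_1(x-y)u(t,x)\rd y\rd x, & t>0,\\[3mm]
\dd g'(t)=-\mu\int_{g(t)}^{h(t)}\!\!\int_{-\infty}^{g(t)}J_1(x-y)u(t,x)\rd y\rd x, & t>0,\\[3mm]
g(0)=g_0<h_0=h(0),\ u(0,\cdot)=u_0,\ v(0,\cdot)=v_0,
\end{cases}
\end{equation}
studied by Du, Ni and Shi \cite{DNS1,DNS2}. Here $u$ is the density of an invader, $v$ is that of a native species,
\[
D_iw:=d_i(J_i*w-w),
\]
and the constants $d_1,d_2,k,b,\gamma,\mu$ are positive. (The coefficient $b$ is called $h$ in \cite{DNS1,DNS2}.) The initial functions are always continuous, bounded and nonnegative on $\R$, with
\[
\{u_0>0\}=(g_0,h_0),\qquad v_0\not\equiv0 .
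\]
Throughout, the kernels satisfy, for some $S>0$ and $i=1,2$,
\smallskip

\noindent$(\mathbf J)$:\ \ $J_i$ is continuous, even and nonnegative, $J_i(0)>0$, $\int_\R J_i=1$, $\operatorname{supp}J_i\subset[-S,S]$.
\smallskip

The free boundary conditions come from \cite{CDLL}. As in \cite{DNS2}, we take from \cite{CLWZ} that \eqref{sys} has a unique global solution. The functions $u,v$ are continuous, bounded and nonnegative, $g,h$ are $C^1$, and the equations hold pointwise. We write $g_\infty\ge-\infty$ and $h_\infty\le\infty$ for the limits of the monotone functions $g$ and $h$.

When $k<1$, the limits $g_\infty$ and $h_\infty$ are either both finite or both infinite \cite{DNS1}. The main discovery of \cite{DNS2} is that a weak competitor can invade if it is the faster species, and that it may then do so in one direction only. The two speeds involved are defined by the following results on scalar equations.
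\medskip

\noindent{\bf Proposition A.} (\cite{W}; see also \cite{LPL,XLR}) {\it Let $0<a\le1$, and let $V$ solve
\begin{equation}\label{kpp}
V_t=D_2V+\gamma V(a-V),\qquad t>0,\ x\in\R,
\end{equation}
where $V(0,\cdot)\not\equiv0$ is continuous, has compact support and takes values in $[0,a]$. Then
\[
\lim_{t\to\infty}\max_{|x|\le ct}|V(t,x)-a|=0\quad\mbox{whenever}\quad
0<c<c^*(a):=\min_{\lambda>0}\frac{\beta_2(\lambda)+\gamma a}{\lambda}.
\]}

Here and below $\beta_i(\lambda):=d_i\int_\R J_i(x)(\cosh\lambda x-1)\rd x$, so that
\[
D_ie^{\pm\lambda x}=\beta_i(\lambda)e^{\pm\lambda x},\qquad \beta_i(\lambda)\ge0,\qquad \beta_i(\lambda)=O(\lambda^2)\ \mbox{ as }\lambda\to0 .
\]
The speed of $v$ on its own is $C_2:=c^*(1)>0$. Since $\beta_2\ge0$, we have $c^*(a)\ge aC_2$.
\medskip

\noindent{\bf Proposition B.} (\cite[Theorem 1.2]{DLZ}) {\it There is a unique pair $(c_1,\phi)$, with $c_1>0$ and $\phi\in C^1((-\infty,0])$ strictly decreasing, such that
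\[
\begin{cases}
D_1\phi+c_1\phi'+\phi(1-\phi)=0\ \mbox{ in }(-\infty,0),\qquad \phi(-\infty)=1,\quad\phi(0)=0,\\[1mm]
\dd c_1=\mu\int_{-\infty}^0\int_0^\infty J_1(x-y)\phi(x)\rd y\rd x,
\end{cases}
\]
where $\phi$ is extended by zero to $(0,\infty)$.}
\medskip

By \cite[Theorem 1.1]{DLZ}, $c_1$ is the speed of $u$ on its own. The result that we reprove reads as follows.
\medskip

\noindent{\bf Theorem C.} (\cite[Theorems 1.4 and 1.5]{DNS2}) {\it Let $v_0$ have compact support, $c_1>C_2$ and $k\ge1>b$.
\begin{itemize}
\item[(i)] Some $u_0$ gives $g_\infty=-\infty$ and $h_\infty=\infty$.
\item[(ii)] If also $k(1-b)>1$, then some $u_0$ gives $g_\infty>-\infty$ and $h_\infty=\infty$.
\end{itemize}}
\medskip

The next two theorems contain Theorem C, since $k(1-b)>1$ implies $k>1>b$.

\begin{theorem}\label{two}
Let $v_0$ have compact support and $c_1>C_2$. Then there is an initial function $u_0$, with $g_0=-h_0$, for which $g_\infty=-\infty$ and $h_\infty=\infty$.
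\end{theorem}

\begin{theorem}\label{one}
Let $v_0$ have compact support, $c_1>C_2$ and $k>1>b$. Then there is an initial function $u_0$ for which $g_\infty\ge g_0-1$ and $h_\infty=\infty$.
\end{theorem}

The model in \cite{DNS2} is written with $g_0=-h_0$. The proof of Theorem C\,(ii) there uses a general interval $[g_0,h_0]$, as we do in Theorem \ref{one}, and centres it by a translation. That translation also moves $v_0$. For completeness we show that it can be avoided.

\begin{theorem}\label{centred}
In Theorem \ref{one}, one can require $g_0=-h_0$ without changing $v_0$.
\end{theorem}

Let us compare the proofs. To push a front forward, \cite{DNS2} takes the semi-wave of a perturbed nonlinearity, uses the continuity of its speed in the perturbation, and glues it to its mirror image on an expanding interval. To stop a front, it builds a piecewise linear upper solution with a corner at distance of order $(\ln t)^\alpha$ and with a free boundary of its own, and links this to the initial data through a travelling wave. Both constructions are checked region by region and need comparison principles for one-sided free boundary problems. We know of no other proof.

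We replace these constructions by two observations.
\begin{itemize}
\item[(a)] For $\theta<1$ and $c<c_1$, the function $\theta\phi(x-ct)$ is a lower solution with a \emph{uniformly} positive margin. The margin absorbs both a linear cut-off and the small term $kv$. This gives a compactly supported lower solution of fixed shape (Lemma \ref{escape}).
\item[(b)] If $k>1>b$, then $u\le Ae^{-\lambda^2t}\cosh\lambda x$, with the \emph{same} constants for all $u_0\le1$ (Lemma \ref{decay}). The free boundaries play no part in this estimate, and the bound on $g$ follows by integrating the equation for $g'$.
\end{itemize}
Apart from well-posedness, only Propositions A and B are quoted, and \cite{DNS2} uses both.

Several ideas are borrowed. The plan of placing $u_0$ ahead of $v$ on the right and keeping it small on the left is that of \cite{DNS2}, as is the comparison of $v$ with a logistic equation of capacity close to $1-b$. Multiples of the semi-wave serve as lower solutions in \cite{DLZ}, piecewise linear functions in \cite{DN}, and truncated trigonometric functions in \cite{LPL}, among other places. For local diffusion, the escape of a faster but weaker species is studied in \cite{DW,GL}, and exponential decay of the losing species is a tool in \cite{PWZ}.

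\begin{remark}\rm
The proofs use the compact support of $v_0$ only through the bound \eqref{vup} below; wherever $v_0$ provides a lower bound, it can be replaced by a smaller function with compact support. Hence the theorems also hold for the more general $v_0$ of \cite[Remark 1.6\,(i)]{DNS2}. The other results of \cite{DNS2}, such as the criteria in terms of $\mu$, are neither used nor reproved here.
\end{remark}

Sections 2 and 3 prove Theorems \ref{two} and \ref{one}, and hence Theorem C. Section 4 proves the supplementary Theorem \ref{centred}. The elementary comparison principle used throughout is proved in Section 5.

\section{Proof of Theorem \ref{two}}

Let $\nu>0$ attain the minimum that defines $C_2$, and choose $M$ with $v_0(x)\le Me^{-\nu|x|}$. The functions $Me^{\nu(C_2t\pm x)}$ solve $w_t=D_2w+\gamma w$, so Corollary \ref{cp} gives, whatever $u_0$ is,
\begin{equation}\label{vup}
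v(t,x)\le Me^{-\nu(|x|-C_2t)}\quad\mbox{for }t\ge0,\ x\in\R .
\end{equation}
Since $c_1>C_2$, we can fix $\theta\in(0,1)$ and $c$ with $C_2\le c<\theta c_1$.

\begin{lemma}\label{escape}
There are constants $X>\ell>0$, independent of $u_0$, with the following property. If $t_0\ge0$, $\xi\ge X+C_2t_0$ and $u(t_0,\cdot)\ge\theta$ on $[\xi-\ell,\xi]$, then
\[
h(t)>\xi+c(t-t_0)\quad\mbox{for all }t\ge t_0 .
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} A compactly supported profile.

Write $F[w]:=D_1w+cw'+w(1-w)$ and $p:=\theta\phi$. By the equation for $\phi$,
\[
F[p]=\theta(c_1-c)|\phi'|+\theta(1-\theta)\phi^2\quad\mbox{in }(-\infty,0).
\]
The right side is continuous on $(-\infty,0]$, is positive for $x<0$, and has a positive limit at $-\infty$. It is also positive at $0$, because $c_1\phi'(0)=-d_1(J_1*\phi)(0)<0$. Hence $F[p]\ge2\rho$ in $(-\infty,0)$ for some constant $\rho>0$.

Let $\chi(x):=\max\{1+x/\ell,0\}$ and $\psi:=\chi p$. Then $0\le\psi\le\theta$ and $\{\psi>0\}=(-\ell,0)$. For $x\in(-\ell,0)$ and $z\in\R$,
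\[
\chi(x+z)\ge\chi(x)+z/\ell,\qquad \psi'=\chi p'+p/\ell,\qquad \psi(1-\psi)\ge\chi p(1-p).
\]
Therefore, in $(-\ell,0)$,
\[
F[\psi]\ge\chi F[p]+\frac q\ell\ge\rho\chi+\frac{\rho(\ell+x)+q(x)}{\ell},
\qquad q(x):=cp(x)+d_1\int_\R zJ_1(z)p(x+z)\rd z .
\]
The function $q$ is bounded and independent of $\ell$, and $q(-\infty)=c\theta>0$ because $J_1$ is even. So $q\ge0$ on some half-line $(-\infty,-R]$, and $\rho(\ell+x)+q(x)\ge0$ on $(-\ell,0)$ as soon as $\ell\ge R+\sup|q|/\rho$. For such $\ell$,
\begin{equation}\label{psi1}
F[\psi]\ge\rho\psi\quad\mbox{in }(-\ell,0).
\end{equation}
Since $\chi\ge1-S/\ell$ on $[-S,0]$, we can fix $\ell$ so large that also
\begin{equation}\label{psi2}
\mu\int_{-\infty}^0\int_0^\infty J_1(x-y)\psi(x)\rd y\rd x\ge\Big(1-\frac S\ell\Big)\theta c_1>c .
\end{equation}

{\bf Step 2.} Comparison with $u$.

Choose $X>\ell$ with $kMe^{-\nu(X-\ell)}\le\rho$, and put
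\[
s(t):=\xi+c(t-t_0),\qquad \underline u(t,x):=\psi(x-s(t))\qquad(t\ge t_0).
\]
As $s(t)\ge X+C_2t$, \eqref{vup} gives $kv\le\rho$ wherever $\underline u>0$. At such points \eqref{psi1} yields
\[
\underline u_t\le D_1\underline u+\underline u(1-\underline u-kv).
\]
The assumption on $u(t_0,\cdot)$ gives $\underline u(t_0,\cdot)\le u(t_0,\cdot)$, $g(t_0)<\xi-\ell$ and $h(t_0)>s(t_0)$.

Suppose that $t_1>t_0$ is the first time at which $h=s$. Then $h'(t_1)\le c$. For $t\in[t_0,t_1]$ the interval where $\underline u>0$ lies in $(g(t),h(t))$, so $\underline u\le u$ by Corollary \ref{cp}. The equation for $h'$ and \eqref{psi2} now give $h'(t_1)>c$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{two}.} Take $h_0=-g_0=X+1$ and $u_0(x)=\min\{1,h_0-|x|\}$ for $|x|\le h_0$. Lemma \ref{escape} with $(t_0,\xi)=(0,X)$ gives $h_\infty=\infty$. The system and the bound \eqref{vup} are invariant under $x\mapsto-x$, so likewise $g_\infty=-\infty$. \hfill$\Box$

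\section{Proof of Theorem \ref{one}}

Corollary \ref{cp} shows that $u_0\le1$ implies $u\le1$, and that for $B>0$ and $\lambda\ge0$,
\begin{equation}\label{uup}
u_0(x)\le Be^{\lambda x}\ \mbox{ on }\R\quad\Longrightarrow\quad u(t,x)\le Be^{\lambda x+(1+\beta_1(\lambda))t}.
\end{equation}
The left front is controlled by
\[
N(t):=\max\{u(t,x):g_0-1\le x\le g_0+S\}.
\]
Indeed, as long as $g(t)\ge g_0-1$ we have $-g'(t)\le\mu\int_{g(t)}^{g(t)+S}u(t,x)\rd x\le\mu SN(t)$. Hence
\begin{equation}\label{flux}
\mu S\int_0^\infty N(t)\rd t<1\quad\Longrightarrow\quad g(t)>g_0-1\ \mbox{ for all }t\ge0 .
\end{equation}
The next lemma supplies the decay of $N$. It does not require $v_0$ to have compact support.

\begin{lemma}\label{decay}
Let $k>1>b$, and let $w_0\not\equiv0$ be a nonnegative continuous function with compact support. For each sufficiently small $\lambda>0$ there is a constant $A$ such that every solution of \eqref{sys} with $u_0\le1$ and $v_0\ge w_0$ satisfies
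\[
u(t,x)\le Ae^{-\lambda^2t}\cosh\lambda x\quad\mbox{for }t\ge0,\ x\in\R .
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} The barrier.

Fix $\alpha$ with $\max\{b,1/k\}<\alpha<1$, fix $c_0\in(0,c^*(1-b))$, and put $\sigma:=\min\{k\alpha-1,\,k(\alpha-b)\}>0$. Let $\lambda\in(0,c_0]$ be so small that
\begin{equation}\label{lam}
\lambda^2+\beta_1(\lambda)\le\sigma,\qquad \lambda^2+\beta_2(\lambda)\le\gamma(\alpha-b)(1-\alpha).
\end{equation}
Since $u\le1$, Corollary \ref{cp} gives $v\ge V$, where $V$ solves \eqref{kpp} with $a=1-b$ and $V(0,\cdot)=\min\{w_0,a\}$. By Proposition A there is $T\ge(c_0\lambda)^{-1}\ln(2/b)$, the same for all the solutions considered, such that
\begin{equation}\label{cone}
v(t,x)\ge\alpha-b\quad\mbox{for }t\ge T,\ |x|\le c_0t .
\end{equation}
Define
\[
E:=e^{-\lambda^2(t-T)}\cosh\lambda x,\qquad z_1:=u-E,\qquad z_2:=\alpha-bE-v .
\]
For $t\le T$ we have $u\le1\le E$. So the lemma follows, with $A=e^{\lambda^2T}$, if $z_1,z_2\le0$ for $t\ge T$.

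For $t\ge T$ we have
\begin{equation}\label{where}
z_1>0\ \Longrightarrow\ E<u\le1,\qquad\quad z_2>0\ \Longrightarrow\ \alpha-b\le v<1\ \mbox{ and }\ E<1 .
\end{equation}
The first implication is clear. If $z_2>0$, then $v<1$ and $bE<1$, and the latter gives $|x|<\lambda(t-T)+\lambda^{-1}\ln(2/b)\le c_0t$. Thus $v\ge\alpha-b$ by \eqref{cone}, and $bE<\alpha-v\le b$. This proves \eqref{where}. Since $E(T,\cdot)\ge1$, it follows that $z_1,z_2\le0$ at $t=T$.
\smallskip

{\bf Step 2.} The differential inequalities.

Let $t>T$ and $m=m(t):=\sup_x\max\{z_1,z_2,0\}$. At a point where $z_1>0$ we have $0<E<u\le1$, so the equation for $u$ holds there, and
\[
1-u-kv\le1-E-k(\alpha-bE)+kz_2=-(1-E)(k\alpha-1)-Ek(\alpha-b)+kz_2\le-\sigma+km .
\]
Hence, by \eqref{lam},
\[
\partial_tz_1=D_1z_1+(\lambda^2+\beta_1(\lambda))E+u(1-u-kv)\le d_1m+\sigma E-\sigma u+km\le(d_1+k)m .
\]
At a point where $z_2>0$ we have $1-v-bu=1-\alpha+z_2-bz_1\ge1-\alpha-m$. Hence, by \eqref{where} and \eqref{lam},
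\begin{align*}
\partial_tz_2&=D_2z_2+b(\lambda^2+\beta_2(\lambda))E-\gamma v(1-v-bu)\\
&\le d_2m+\lambda^2+\beta_2(\lambda)-\gamma(\alpha-b)(1-\alpha)+\gamma m\le(d_2+\gamma)m .
\end{align*}
Lemma \ref{mp} now gives $z_1,z_2\le0$ for all $t\ge T$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{one}.} Fix $\lambda$ and $A$ from Lemma \ref{decay} with $w_0=v_0$, and let $g_0=0$. If $u_0(x)\le\min\{1,\epsilon e^{\lambda x}\}$, then \eqref{uup} and Lemma \ref{decay} give
\[
N(t)\le C\min\big\{\epsilon e^{(1+\beta_1(\lambda))t},\,e^{-\lambda^2t}\big\},
\]
with $C$ independent of $\epsilon$, $h_0$ and $u_0$. By dominated convergence, the integral of the right side over $(0,\infty)$ tends to $0$ with $\epsilon$. By \eqref{flux} we can therefore fix $\epsilon>0$ such that $g_\infty\ge-1$ for every such $u_0$.

Now take $\xi\ge X+1$ so large that $\epsilon e^{\lambda(\xi-\ell)}\ge1$, and set
\[
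h_0:=\xi+1,\qquad u_0(x):=\min\{1,\ \epsilon e^{\lambda x},\ x,\ h_0-x\}\quad\mbox{for }0\le x\le h_0 .
\]
Then $g_\infty\ge-1$. Since $u_0=1$ on $[\xi-\ell,\xi]$, Lemma \ref{escape} gives $h_\infty=\infty$. \hfill$\Box$

\section{Proof of Theorem \ref{centred}}

We use the same two lemmas, but take $u_0$ so small that $u$ reaches size $\theta$ near $h_0$ only just before $v$ arrives there. By that time $v$ has almost reached $-h_0$, where $u$ is still exponentially small.
\smallskip

{\bf Step 1.} Choice of the constants and of $u_0$.

Let $\theta,\ell,X$ be as in Section 2. Fix $\lambda\in(0,1)$ so small that Lemma \ref{decay} applies with $w_0(x)=\max\{\frac12-|x|,0\}$, and that $\beta:=\beta_1(\lambda)=O(\lambda^2)$ and $\kappa:=\lambda C_2$ satisfy $\beta(1+\kappa)<\kappa$. Fix $\delta>0$ with
\begin{equation}\label{delta}
\beta(1+\kappa)+\delta<\kappa,\qquad 4\delta<\lambda^2,\qquad \theta<1-2\delta .
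\end{equation}
Then fix $r\ge\max\{S,\ell\}$, and after it $Y\ge X$, so large that, with $\omega:=\pi/(2r)$,
\begin{equation}\label{r}
d_1(1-\cos\omega S)\le\delta/2,\qquad(1-2\delta)\cos\omega\ell\ge\theta,\qquad kMe^{-\nu(Y-r)}\le\delta/2 .
\end{equation}
For a large parameter $\tau$, let
\[
\xi:=C_2\tau+Y,\qquad h_0=-g_0:=\xi+r+1,\qquad \eta(t):=\frac{1-\delta}{1+\delta e^{(1-\delta)(\tau-t)}} .
\]
Thus $\eta'=\eta(1-\delta-\eta)$, $\eta<1$, $\eta(\tau)\ge1-2\delta$ and $\eta(0)\le\delta^{-1}e^{-(1-\delta)\tau}$. We take
\[
u_0(x):=\eta(0)\min\{1,\ e^{\lambda(x-\xi+r)},\ h_0-|x|\}\quad\mbox{for }|x|\le h_0 .
\]

{\bf Step 2.} We show that $h_\infty=\infty$.

Let $\zeta(x):=\cos\omega(x-\xi)$ for $|x-\xi|\le r$, and $\zeta:=0$ elsewhere. Then $\zeta(x)\ge\cos\omega(x-\xi)$ for $|x-\xi|\le2r$. So on $\{\zeta>0\}$ we have $J_1*\zeta\ge\zeta\cos\omega S$, and hence $D_1\zeta\ge-\delta\zeta/2$. On the same set $kv\le\delta/2$ for $t\le\tau$, by \eqref{vup} and \eqref{r}. Therefore $\underline u:=\eta(t)\zeta(x)$ satisfies
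\[
\underline u_t=\underline u(1-\delta-\eta)\le D_1\underline u+\underline u(1-\underline u-kv)\quad\mbox{for }0<t\le\tau,\ |x-\xi|<r .
\]
Since $\underline u(0,\cdot)\le u_0$, Corollary \ref{cp} gives $u(\tau,\cdot)\ge\eta(\tau)\zeta\ge\theta$ on $[\xi-\ell,\xi]$. Lemma \ref{escape} with $t_0=\tau$ yields $h_\infty=\infty$.
\smallskip

{\bf Step 3.} We show that $g_\infty\ge g_0-1$ when $\tau$ is large.

Below, $C$ denotes constants independent of $\tau$ and $t$. On $[g_0-1,g_0+S]$ we have $|x+C_2\tau|\le C$, so \eqref{uup} gives
\begin{equation}\label{N1}
N(t)\le Ce^{(1+\beta)t-(1-\delta+2\kappa)\tau}\quad\mbox{for }t\ge0 .
\end{equation}

Put $t_*:=(1-2\delta)\tau$ and $x_*:=-(1-4\delta)C_2\tau$. For large $\tau$ and $t\le t_*$, \eqref{uup} with exponent $0$ gives $u\le\eta(0)e^t\le\delta^{-1}e^{-\delta\tau}\le\delta$. Hence $v\ge V$ for $t\le t_*$, where $V$ solves \eqref{kpp} with $a=1-\delta>\frac12$ and $V(0,\cdot)=\min\{v_0,a\}$. This $V$ does not depend on $\tau$, and
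\[
\frac{|x_*|}{t_*}=\frac{1-4\delta}{1-2\delta}\,C_2<(1-\delta)C_2\le c^*(1-\delta).
\]
By Proposition A, $v(t_*,x_*+\cdot)\ge w_0$ for large $\tau$. We apply Lemma \ref{decay} with the origin moved to $(t_*,x_*)$. Since $t_*<\tau$, and $|x-x_*|\le4\delta C_2\tau+C$ on $[g_0-1,g_0+S]$, we obtain
\begin{equation}\label{N2}
N(t)\le Ce^{4\delta\kappa\tau-\lambda^2(t-\tau)}\quad\mbox{for }t\ge\tau .
\end{equation}

Using \eqref{N1} for $t\le(1+\kappa)\tau$ and \eqref{N2} afterwards, we find
\[
\int_0^\infty N(t)\rd t\le Ce^{[\beta(1+\kappa)+\delta-\kappa]\tau}+Ce^{(4\delta-\lambda^2)\kappa\tau}.
\]
By \eqref{delta} the right side tends to $0$ as $\tau\to\infty$, and \eqref{flux} completes the proof. \hfill$\Box$

\section{Appendix: a comparison principle}

\begin{lemma}\label{mp}
Let $z_1,\dots,z_n$ be continuous and bounded above on $[t_0,t_1]\times\R$, with $z_j(t_0,\cdot)\le0$, and let $m(t):=\sup_x\max\{z_1(t,x),\dots,z_n(t,x),0\}$. Suppose there is $K>0$ such that, for each $j$, the derivative $\partial_tz_j$ exists and is at most $Km(t)$ at every point of $(t_0,t_1)\times\R$ where $z_j>0$. Then $z_j\le0$ for all $j$.
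\end{lemma}

\begin{proof}
By subdividing the time interval we may assume $t_1-t_0\le1/(2K)$. Let $\bar m:=\sup m<\infty$. If $z_j(t,x)>0$, let $s$ be the last time before $t$ with $z_j(s,x)=0$. The mean value theorem gives $z_j(t,x)\le(t-s)K\bar m\le\bar m/2$. Hence $\bar m\le\bar m/2$, and $\bar m=0$.
\end{proof}

\begin{corollary}\label{cp}
Let $\underline w,\bar w\ge0$ be continuous on $[t_0,t_1]\times\R$, with $\underline w$ bounded and $\underline w(t_0,\cdot)\le\bar w(t_0,\cdot)$. Let $P(t,x)$ be bounded, $Q\ge0$ a constant and $i\in\{1,2\}$. If
\[
\underline w_t\le D_i\underline w+\underline w(P-Q\underline w),\qquad \bar w_t\ge D_i\bar w+\bar w(P-Q\bar w)
\]
at every point of $(t_0,t_1)\times\R$ where $\underline w>\bar w$, then $\underline w\le\bar w$.
\end{corollary}

\begin{proof}
Where $z:=\underline w-\bar w$ is positive, $z_t\le D_iz+Pz\le(d_i+\sup|P|)\,m(t)$. Apply Lemma \ref{mp}.
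\end{proof}

The differential inequalities are needed only at points where $\underline w>0$. So $u$ may always play the role of $\underline w$, and it may play the role of $\bar w$ whenever $\{\underline w(t,\cdot)>0\}\subset(g(t),h(t))$. This is why no comparison principle for free boundaries is required.

\end{document}
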